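\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\sk}{\mathsf k}
\newcommand{\sC}{\mathsf C}
\newcommand{\tH}{\widetilde H}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tPhi}{\widetilde\Phi}
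\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}\ }

\begin{document}
\title[Decay of correlations for the circular Riesz gas]{A short proof of the decay of correlations\\ for the circular Riesz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boursier proved that, in the circular Riesz gas with exponent $0<s<1$, the correlation of two gaps at distance $d$ is $O(d^{s-2+\ve})$, and that the exponent $s-2$ is attained. We give a short and self-contained proof of both statements. For Lipschitz observables, it also replaces $d^\ve$ by a power of $\log d$. A transport inequality compares the gas, uniformly in the number of particles, with a uniformly convex model. For this model, the decay follows from a resolvent identity and a single Combes--Thomas estimate, with a weight that has two poles.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

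\section{Introduction}

\subsection{The circular Riesz gas}
Fix $0<s<1$ and $\beta>0$, and let $N\geq2$. The periodic Riesz kernel on $\dR/\dZ$ is
\[
 g_s(x)=\lim_{n\to\infty}\Bigl(\sum_{k=-n}^n|x+k|^{-s}-\frac2{1-s}n^{1-s}\Bigr)\,.
\]
We place $N$ cyclically ordered points on $\dR/\dZ$, with lifts $x_1<\dots<x_N<x_1+1$ and $x_{i+N}=x_i+1$. The circular Riesz gas $\dP_{N,\beta}$ is the law on these configurations with density proportional to $e^{-\beta\mc H_N}$, where
\[
 \mc H_N=N^{-s}\sum_{i\neq j}g_s(x_i-x_j)\,.
\]
Our subject is the law $\mu$ of the gaps $y_i=N(x_{i+1}-x_i)$. It is invariant under cyclic shifts of the labels, so that every gap has mean one.

\subsection{Correlations and the Combes--Thomas method}
Helffer and Sj\"ostrand~\cite{HS94} expressed the covariances of a measure $e^{-H}\dd y$ through the inverse of the operator $\mc L+\nabla^2H$, where $\mc L=-\Delta+\nabla H\cdot\nabla$. Correlations decay when the entries of this inverse decay away from the diagonal. The method of Combes and Thomas~\cite{CT73} proves such a decay by conjugating with a weight, provided that the entries of the operator are summable.

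In the gap variables, the Hessian of the Riesz energy has entries of order $d^{-s}$ at distance $d$, and these are not summable. The observation behind this paper is that summability is restored if the \emph{whole} operator, including $\mc L$, is divided by its value at the equally spaced configuration. The quotient is the identity plus a matrix of operators with entries of order $d^{s-2}$, which is exactly the decay to be proved.

\subsection{Main results}
Let $d_N$ be the distance on the cycle $\dZ/N\dZ$. For a Lipschitz function $\xi:\dR\to\dR$, that is, a locally absolutely continuous function with bounded derivative, let $\|\xi'\|_2=\dE_\mu[\xi'(y_1)^2]^{1/2}$. The following is the main theorem of Boursier~\cite[Theorem~1]{Bou22}.

\begin{theorem}[Decay of correlations]\label{thm:main}
Let $0<s<1$ and $\beta>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Given $\ve>0$, there are $C(\beta,s,\ve),c(\beta,s,\ve),\delta(s,\ve)>0$ with the following property. For all $N\geq2$, all labels $i,j$ and all Lipschitz $\xi,\chi:\dR\to\dR$, we have, with $d=d_N(i,j)$,
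\begin{equation}\label{eq:upper}
 |\Cov_\mu[\xi(y_i),\chi(y_j)]|\leq\frac C{(1+d)^{2-s-\ve}}
 \bigl(\|\xi'\|_2+e^{-cd^\delta}\|\xi'\|_\infty\bigr)
 \bigl(\|\chi'\|_2+e^{-cd^\delta}\|\chi'\|_\infty\bigr)\,.
\end{equation}
\item There is $c_0(\beta,s)>0$ with the following property. If the integers $n_N$ satisfy $n_N\to\infty$ and $n_N/N\to0$, then for all large $N$ some labels $i,j$ with $n_N/2\leq d_N(i,j)\leq n_N$ satisfy
\begin{equation}\label{eq:lower}
 \Cov_\mu[y_i,y_j]\leq-c_0\,d_N(i,j)^{s-2}\,.
\end{equation}
\end{enumerate}
\end{theorem}

The proof gives the following refinement at no extra cost. Here and below, $\kappa=34/(1-s)$.

\begin{theorem}[Logarithmic loss]\label{thm:log}
There is $C(\beta,s)>0$ such that, for all $N,i,j,\xi,\chi$ as above and $d=d_N(i,j)$,
\[
 |\Cov_\mu[\xi(y_i),\chi(y_j)]|\leq C\,\frac{(\log(2+d))^{\kappa/s}}{(1+d)^{2-s}}\,\|\xi'\|_\infty\|\chi'\|_\infty\,.
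\]
\end{theorem}

The paper~\cite{Bou22} also treats the case $s>1$ and the thermodynamic limit, which we do not discuss.

\subsection{Related results}
\subsubsection{The original proof}
To our knowledge, \cite{Bou22} contains the only earlier proof of Theorem~\ref{thm:main}. It studies the marginal law of a window of gaps and embeds its Helffer--Sj\"ostrand equation in an auxiliary periodic system. It then couples weighted estimates on the solution and on its derivatives through a discrete Gagliardo--Nirenberg inequality, and reaches the optimal exponent by iterated localization. The rigidity theorem and the central limit theorem of~\cite{Bou21} are inputs. We need none of these steps, and we use no result of~\cite{Bou21,Bou22}.

Several ideas do come from~\cite{Bou22}. These are the use of gap coordinates, the representation of the Hessian by intervals, the comparison with the equally spaced configuration and the cancellation in its resolvent, and the use of polynomial Combes--Thomas weights. The proof of Lemma~\ref{lem:tails} and the derivation of~\eqref{eq:lower} from block variances also follow that paper. Modifying the energy on unlikely configurations to gain convexity goes back, for log-gases, to Bourgade, Erd\H os and Yau~\cite{BEY14}.

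\subsubsection{Inverses of matrices with polynomial decay}
Jaffard~\cite{Jaf90} showed that summable polynomial decay away from the diagonal is preserved by inversion. Polynomial bounds on the constants are due to Gr\"ochenig and Klotz~\cite{GK14} and to Shin and Sun~\cite{SS19}, and such bounds were recently applied to harmonic lattices in~\cite{Har26}. Subsection~\ref{sub:CT} is a direct proof of a statement of this kind for operator-valued entries. Its weight merges into one step the two weighted estimates that~\cite[Section~4]{Bou22} pairs by duality when $s>1$. For other weighted covariance estimates, see Helffer~\cite{Hel98} and Menz~\cite{Men14}. The latter obtains algebraic decay under a diagonal dominance condition, which fails here.

\subsubsection{Rigidity}
Pei~\cite{Pei26} bounded the displacements in Riesz gases with negative exponent by testing the Brascamp--Lieb inequality on a deterministic flow. The upper bound in Proposition~\ref{prop:variance} is the same argument. Together with the matching lower bound, it is an instance of the classical harmonic and arithmetic mean bounds of homogenization. The variance asymptotics in that proposition were first obtained in~\cite{Bou21}.

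\subsection{Outline of the proofs}
The Hessian of the energy is a sum over intervals of labels, and an interval of $r$ gaps has a coefficient of order $r^{-2-s}$. The sum of these $r$ gaps fluctuates on the scale $r^{s/2}$. Hence the coefficient typically differs from its value at equal spacing by less than $r^{-3-s/4}$.

We first alter the potentials so that this bound holds for \emph{every} configuration, up to a power of a large parameter $M$. The new measure $\tmu$ is uniformly log-concave, and the relative Fisher information of $\mu$ is at most $CNe^{-cM^s}$. A transport inequality and cyclic symmetry then couple $\mu$ and $\tmu$ so that each gap moves by $O(e^{-cM^s})$, whatever the value of $N$. This is why no window is needed.

Next, write $\nabla^2\tH=R+E$ for the Hessian of the new energy, where $R$ is its value at equal spacing. Let $T=(\mc L+R+E)^{-1}$ and $K=(\mc L+R)^{-1}$, so that
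\[
 (1+KE)T=K\,.
\]
The operator $K$ is a convolution in the labels, whose kernel is $O(d^{s-2})$ and has zero sum. Thanks to this cancellation, the entries of $KE$ are $O(M^5d^{s-2})$. Convexity bounds the inverse $1-TE$ of $1+KE$ by a power of $M$. Since $2-s>1$, one Combes--Thomas estimate now transfers the decay to $T$. Finally, we take $M$ to be a small power of $d$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} studies the energy and the variance of a block of gaps. Section~\ref{sec:HS} constructs $\tmu$, compares it with $\mu$ and represents its covariances. Section~\ref{sec:decay} bounds the entries of $T$ and proves both theorems.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item \emph{Labels.} Vectors of $\dR^N$ are extended to $N$-periodic sequences on $\dZ$. The letter $J$ denotes a nonempty finite interval of $\dZ$, of any length $|J|$, and $u(J)=\sum_{k\in J}u_k$. The set $\mc J$ consists of the intervals with left endpoint in $\{1,\dots,N\}$. A sum over $J\ni k$ runs over all intervals of $\dZ$ that contain $k$. There are $r$ such intervals of length $r$.
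\item \emph{Spaces.} Let $\Sigma=\{y\in\dR^N:\sum_iy_i=N\}$ and $\mc M_N=\Sigma\cap(0,\infty)^N$. Derivatives are taken along $\Sigma$, and $\Pi$ is the orthogonal projection on the tangent space $\one^\perp$. The nonzero frequencies of the cycle form the set $\Theta_N=\frac{2\pi}N\dZ\cap(-\pi,\pi]\setminus\{0\}$.
\item \emph{Constants.} Unless stated otherwise, $C,c>0$ depend only on $\beta$ and $s$, and may change from line to line. We write $a\asymp b$ for $cb\leq a\leq Cb$. We set $p=2-s\in(1,2)$ and $\omega=2\beta s(s+1)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Convexity inequalities}
Apart from the Helffer--Sj\"ostrand formula, which is recalled in Subsection~\ref{sub:HS}, we rely on four classical facts.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{f:prekopa} Marginals of log-concave functions are log-concave~\cite{Pre73}.
\item\label{f:1d} If a real random variable $X$ has a log-concave density $f$, then $\dP(X\geq\dE X)\geq1/e$ and $\|f\|_\infty\leq\Var[X]^{-1/2}$. Moreover, $\dP(|X|\geq t\,\dE|X|)\leq Ce^{-ct}$ for $t>0$, with absolute constants. See~\cite[Section~5]{LV07}.
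\item\label{f:BL} Let $\nu\propto e^{-U}$ be a probability measure on an open convex set, with $U\in\mc C^2$ and $\nabla^2U>0$. Then $\Var_\nu[v\cdot y]\leq\dE_\nu[v\cdot(\nabla^2U)^{-1}v]$ for every vector $v$~\cite{BL76}.
\item\label{f:W2} Let $\nu\propto e^{-U}$ be a probability measure on a Euclidean space, with $U\in\mc C^2$ and $\nabla^2U\geq\varrho>0$. Let $\nu'=\rho\,\nu$ be a probability measure, with $\sqrt\rho$ compactly supported and of class $\mc C^1$. Then the quadratic Wasserstein distance satisfies $W_2(\nu',\nu)^2\leq\varrho^{-2}\,\dE_{\nu'}|\nabla\log\rho|^2$. This combines the logarithmic Sobolev inequality of~\cite{BE85} with the transport inequality of~\cite{OV00}.
\end{enumerate}

\subsection{The energy as a sum over intervals}
For $r\geq1$ and $t>0$, let
\[
 \Phi_r(t)=2\beta\bigl(t^{-s}-r^{-s}+sr^{-s-1}(t-r)\bigr)\,.
\]
Thus $\Phi_r(r)=\Phi_r'(r)=0$ and $\Phi_r''(t)=\omega t^{-2-s}$.

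\begin{lemma}\label{lem:energy}
The measure $\mu$ has density proportional to $e^{-H}$ on $\mc M_N$, where
\begin{equation}\label{eq:H}
 H(y)=\sum_{J\in\mc J}\Phi_{|J|}(y(J))\,,\qquad
 u\cdot\nabla^2H(y)u=\sum_{J\in\mc J}\omega\,y(J)^{-2-s}u(J)^2\quad\text{for }u\in\one^\perp\,.
\end{equation}
\end{lemma}

\begin{proof}
The ordered pairs of particles correspond to the intervals $J\in\mc J$ of length $r<N$. Up to a constant, such a pair contributes
$\sum_{k\in\dZ}(|y(J)+kN|^{-s}-|r+kN|^{-s})$
to $\mc H_N$. The terms with $k\geq0$ are those of $J$ lengthened by whole periods. The terms with $k<0$ are those of the complementary interval, lengthened in the same way. Hence every interval of $\mc J$ whose length is not a multiple of $N$ occurs twice, and the other intervals have $y(J)=|J|$. The linear terms of $\Phi_r$ cancel, because the sum of $y(J)$ over the $N$ intervals of length $r$ is $Nr$. All the series and their derivatives converge locally uniformly, since $|y(J)-|J||\leq N$ and $|u(J)|\leq\sqrt N|u|$.
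\end{proof}

In particular, $H$ is strictly convex. Near the boundary of $\mc M_N$, we have $H\geq2\beta(\min_iy_i)^{-s}-C$, while the derivatives of $H$ grow like powers of $1/\min_iy_i$. Therefore $e^{-H/2}$, extended by zero, is smooth on $\Sigma$, and integrations by parts under $\mu$ produce no boundary term.

For a summable sequence $a=(a_r)_{r\geq1}$ of positive numbers, let $R_a$ be the operator on $\one^\perp$ with quadratic form $\sum_{J\in\mc J}a_{|J|}u(J)^2$. It is circulant, and its eigenvalue on $(e^{\ii k\theta})_k$, for $\theta\in\Theta_N$, is
\begin{equation}\label{eq:symbol}
 S_a(\theta)=\sum_{r\geq1}a_r\frac{1-\cos r\theta}{1-\cos\theta}\,.
\end{equation}
From now on, $a_r=\omega r^{-2-s}$, $R=R_a$ and $S=S_a$. By~\eqref{eq:H}, $R$ is the Hessian of $H$ at $y=\one$.

\subsection{The resolvent at the equally spaced configuration}
The function $S$ is even, continuous and positive on $0<|\theta|\leq\pi$. Viewing~\eqref{eq:symbol} as a Riemann sum, we find
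\begin{equation}\label{eq:S}
 \lim_{\theta\to0}|\theta|^{1-s}S(\theta)=A:=2\omega\int_0^\infty\frac{1-\cos x}{x^{2+s}}\,\dd x\,,
 \qquad\text{hence}\qquad S(\theta)\asymp|\theta|^{s-1}\,.
\end{equation}
For $\lambda\geq0$, let $m_\lambda=1/(\lambda+S)$, extended by continuity with $m_\lambda(0)=0$. Let $\sk_\lambda(h)$, for $h\in\dZ$, be its Fourier coefficients.

\begin{lemma}\label{lem:kernel}
Uniformly in $\lambda\geq0$, we have $|\sk_\lambda(h)|\leq C(1+|h|)^{-p}$. Moreover, $\sum_h\sk_\lambda(h)=0$, and $((\lambda+R)^{-1}\Pi u)_i=\sum_{l\in\dZ}\sk_\lambda(i-l)u_l$ for every $u\in\dR^N$.
\end{lemma}

\begin{proof}
We insert $r^{-2-s}=\Gamma(2+s)^{-1}\int_0^\infty t^{1+s}e^{-rt}\dd t$ in~\eqref{eq:symbol} and sum the geometric series. This gives
\[
 S(\theta)=\frac{\omega}{2\Gamma(2+s)}\int_0^\infty\frac{t^{1+s}\coth(t/2)}{\cosh t-\cos\theta}\,\dd t\,.
\]
For $0<\theta\leq\pi$, the denominator is at least $c\theta^2$, and its first two derivatives in $\theta$ are bounded by $\theta$ and $1$. Hence $|S'|\leq CS/\theta$ and $|S''|\leq CS/\theta^2$. By~\eqref{eq:S}, it follows that $|m_\lambda^{(n)}(\theta)|\leq C\theta^{1-s-n}$ for $n=0,1,2$, uniformly in $\lambda$. In particular, $|\sk_\lambda(0)|\leq C$. For $h\neq0$, we integrate by parts twice, using $m_\lambda'(\pi)=0$, and obtain
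\[
 |\sk_\lambda(h)|=\frac1{\pi h^2}\Bigl|\int_0^\pi(1-\cos h\theta)\,m_\lambda''(\theta)\,\dd\theta\Bigr|
 \leq\frac C{h^2}\int_0^\infty\frac{1-\cos h\theta}{\theta^{1+s}}\,\dd\theta=C|h|^{s-2}\,.
\]
The Fourier series of $m_\lambda$ thus converges absolutely. Its values at $0$ and on $\Theta_N$ give the two identities.
\end{proof}

\subsection{Gap tails and rigidity}
In this subsection, all expectations are under $\mu$. Let $X_J=y(J)/|J|$.

\begin{lemma}\label{lem:tails}
For every interval $J$ and every $q\in\dR$, we have $\dE\exp(\beta X_J^{-s})\leq C$ and $\dE X_J^q\leq C(q)$.
\end{lemma}

\begin{proof}
It suffices to prove the first bound, and the second for $q\geq1$. By Jensen's inequality, we may take $J=\{1\}$. The density $f$ of $y_1$ is log-concave with mean one, so~\ref{f:1d} bounds its positive moments.

Since $H-2\beta y_1^{-s}$ is convex, \ref{f:prekopa} gives $f(t)=e^{-2\beta t^{-s}}f_0(t)$ with $f_0$ log-concave. Some $t_1\in[1/4,1/2]$ has $f(t_1)\leq4$, and hence $f_0(t_1)\leq C$. By~\ref{f:1d} and Markov's inequality, $\mu(1\leq y_1\leq4)\geq1/e-1/4$, so some $t_2\in[1,4]$ has $f_0(t_2)\geq f(t_2)\geq1/30$. For $0<t\leq1/4$, we can write $t_1=(1-\tau)t+\tau t_2$ with $0\leq\tau\leq1/2$. Then $f_0(t)^{1-\tau}f_0(t_2)^\tau\leq f_0(t_1)$, so that $f_0(t)\leq C$. Thus $f(t)\leq Ce^{-2\beta t^{-s}}$ on $(0,1/4]$, which proves the first bound.
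\end{proof}

Let $V(r)=\Var[y_1+\dots+y_r]$.

\begin{proposition}\label{prop:variance}
We have $V(1)\geq c$ and $V(r)\leq Cr^s$ for all $r\geq1$. For every interval $J$ and $t>0$,
\begin{equation}\label{eq:rigidity}
 \mu\bigl(|y(J)-|J||\geq t|J|^{s/2}\bigr)\leq Ce^{-ct}\,.
\end{equation}
Moreover, there is $\sigma(\beta,s)>0$ such that $r^{-s}V(r)\to\sigma^2$ as $r\to\infty$ and $r/N\to0$.
\end{proposition}

\begin{proof}
Let $h_J=\omega\,y(J)^{-2-s}$ be the coefficients in~\eqref{eq:H}. For $|J|=r$, their arithmetic and harmonic means are
\[
 a_r^+=\dE h_J=a_r\,\dE X_J^{-2-s}\,,\qquad a_r^-=\frac1{\dE[1/h_J]}=\frac{a_r}{\dE X_J^{2+s}}\,.
\]
Jensen's inequality and Lemma~\ref{lem:tails} give $ca_r\leq a_r^-\leq a_r\leq a_r^+\leq Ca_r$.

\step{Step 1: two bounds on the covariance matrix}
Let $v\in\one^\perp$ and $u=R_{a^-}^{-1}v$. Maximizing each term separately, we obtain
\[
 v\cdot(\nabla^2H)^{-1}v
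 =\sup_{z\in\one^\perp}\sum_{J\in\mc J}\bigl(2a^-_{|J|}u(J)z(J)-h_Jz(J)^2\bigr)
 \leq\sum_{J\in\mc J}\frac{(a^-_{|J|})^2u(J)^2}{h_J}\,.
\]
The right-hand side has expectation $u\cdot R_{a^-}u$, so~\ref{f:BL} gives $\Var[v\cdot y]\leq v\cdot R_{a^-}^{-1}v$.

Now let $u=R_{a^+}^{-1}v$. Integration by parts gives $\Cov[v\cdot y,u\cdot\nabla H]=u\cdot v$ and $\dE[(u\cdot\nabla H)^2]=\dE[u\cdot\nabla^2Hu]=u\cdot v$. By the Cauchy--Schwarz inequality, $\Var[v\cdot y]\geq v\cdot R_{a^+}^{-1}v$.

The covariance matrix of $y$ is circulant and vanishes on $\one$. We have shown that its other eigenvalues $\sC(\theta)$ satisfy
\begin{equation}\label{eq:means}
 S_{a^-}(\theta)\leq\frac1{\sC(\theta)}\leq S_{a^+}(\theta)\qquad\text{for }\theta\in\Theta_N\,.
\end{equation}

\step{Step 2: rigidity}
By~\eqref{eq:means} and~\eqref{eq:S}, we have $\sC(\theta)\asymp|\theta|^{1-s}$. Moreover,
\begin{equation}\label{eq:V}
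 V(r)=\frac1N\sum_{\theta\in\Theta_N}\frac{1-\cos r\theta}{1-\cos\theta}\,\sC(\theta)\,.
\end{equation}
This gives $V(1)\geq c$. Each term of the sum is at most $C\min(r,1/|\theta|)^{1+s}$, which is nonincreasing in $|\theta|$. Comparison with an integral yields $V(r)\leq Cr^s$. The centered variable $y(J)-|J|$ is either zero or has a log-concave density, so~\ref{f:1d} gives~\eqref{eq:rigidity}.

\step{Step 3: asymptotics}
For $q=\pm(2+s)$, we have $|X_J^q-1|\leq3|X_J-1|(X_J^2+X_J^{-4})$. By Step~2 and Lemma~\ref{lem:tails}, the expectation of this quantity is at most $Cr^{s/2-1}$. Hence $|a_r^\pm-a_r|\leq Cr^{-3-s/2}$. The fraction in~\eqref{eq:symbol} is at most $r^2$, so $|S_{a^\pm}-S|\leq C$, and~\eqref{eq:means} gives
\[
 |\sC(\theta)^{-1}-S(\theta)|\leq C\,.
\]
By~\eqref{eq:S}, $\sC(\theta)\sim A^{-1}|\theta|^{1-s}$ as $\theta\to0$, uniformly in $N$. In the variable $x=r\theta$, the formula~\eqref{eq:V} for $r^{-s}V(r)$ is a Riemann sum of mesh $2\pi r/N$, with terms dominated by $C\min(1,|x|^{-1-s})$. It therefore converges to
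\[
 \sigma^2=\frac1{\pi A}\int_\dR\frac{1-\cos x}{|x|^{1+s}}\,\dd x>0\,.\qedhere
\]
\end{proof}

\section{The Helffer--Sj\"ostrand equation}\label{sec:HS}
We apply the Helffer--Sj\"ostrand formula only to a modified gas, which lives on the whole hyperplane $\Sigma$ and has a bounded Hessian. This avoids any discussion of collisions.

\subsection{A uniformly convex gas}
Let $M\geq2$. No constant $C$ or $c$ below depends on $M$. For $r\geq1$, let
\[
 I_r=\{t\geq r/M:|t-r|\leq Mr^{3s/4}\}\,.
\]
This interval contains $r$ and lies in $[r/M,2Mr]$. Let $\pi_r(t)$ be the point of $I_r$ nearest to $t$, and define $\tPhi_r\in\mc C^2(\dR)$ by
\[
 \tPhi_r(r)=\tPhi_r'(r)=0\,,\qquad\tPhi_r''(t)=\omega\,\pi_r(t)^{-2-s}\,.
\]
Then $\tPhi_r=\Phi_r$ on $I_r$. On the whole line,
\begin{equation}\label{eq:coeff}
 (2M)^{-3}a_r\leq\tPhi_r''\leq M^3a_r\,,\qquad
 |\tPhi_r''-a_r|\leq3\omega\Bigl(\frac rM\Bigr)^{-3-s}Mr^{3s/4}\leq CM^5r^{-3-s/4}\,.
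\end{equation}
Let $\tmu$ be the probability measure on $\Sigma$ with density proportional to $e^{-\tH}$, where
\[
 \tH(y)=\sum_{J\in\mc J}\tPhi_{|J|}(y(J))\,.
\]
It is invariant under cyclic shifts. The energy $\tH$ is of class $\mc C^2$ with bounded Hessian, and the intervals of length one give
\begin{equation}\label{eq:convex}
 \nabla^2\tH\geq cM^{-3}\qquad\text{on }\one^\perp\,.
\end{equation}

\subsection{Comparison with the Riesz gas}

\begin{proposition}\label{prop:compare}
For all labels $i,j$ and all Lipschitz $\xi,\chi$,
\begin{gather}
 \bigl|\Cov_\mu[\xi(y_i),\chi(y_j)]-\Cov_{\tmu}[\xi(y_i),\chi(y_j)]\bigr|\leq Ce^{-cM^s}\|\xi'\|_\infty\|\chi'\|_\infty\,,\label{eq:compare cov}\\
 \dE_{\tmu}[\xi'(y_i)^2]^{1/2}\leq\|\xi'\|_2+Ce^{-cM^s}\|\xi'\|_\infty\,.\label{eq:compare norm}
\end{gather}
\end{proposition}

\begin{proof}\

\step{Step 1: the Fisher information}
Let $|J|=r$. By~\eqref{eq:rigidity}, the event $|y(J)-r|>Mr^{3s/4}$ has $\mu$-probability at most $Ce^{-cMr^{s/4}}$. The event $y(J)<r/M$ has probability at most $Ce^{-\beta M^s}$ by Lemma~\ref{lem:tails}. Since $M\geq2$, it also has probability at most $Ce^{-cr^{1-s/2}}$ by~\eqref{eq:rigidity}. Consequently,
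\begin{equation}\label{eq:bad}
 \mu(y(J)\notin I_r)\leq Ce^{-cM^s-cr^{s/4}}\,.
\end{equation}
The variable $Z_J=(\tPhi_r'-\Phi_r')(y(J))$ vanishes outside this event. It satisfies $|Z_J|\leq CM^3(1+X_J+X_J^{-1-s})$ by~\eqref{eq:coeff}, so its norm in $L^4(\mu)$ is at most $CM^3$. H\"older's inequality and~\eqref{eq:bad} give, for every label $k$,
\[
 \Bigl\|\sum_{J\ni k}Z_J\Bigr\|_{L^2(\mu)}\leq CM^3\sum_{r\geq1}r\,e^{-cM^s-cr^{s/4}}\leq Ce^{-cM^s}\,.
\]
The gradient of $\tH-H$ is the image under $\Pi$ of the vector with coordinates $\sum_{J\ni k}Z_J$. Hence $\dE_\mu|\nabla(\tH-H)|^2\leq CNe^{-cM^s}$.

\step{Step 2: a shift-invariant coupling}
The density $\dd\mu/\dd\tmu$ is proportional to $e^{\tH-H}$ on $\mc M_N$ and vanishes elsewhere. Its square root is of class $\mc C^1$, by the remark after Lemma~\ref{lem:energy}. Thus~\ref{f:W2} and~\eqref{eq:convex} give $W_2(\mu,\tmu)^2\leq CM^6Ne^{-cM^s}$. We average an optimal coupling over the $N$ cyclic shifts. The result is a coupling $(y,\widetilde y)$ of $\mu$ and $\tmu$ in which all labels have the same cost. Therefore
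\begin{equation}\label{eq:coupling}
 \dE[(y_k-\widetilde y_k)^2]^{1/2}\leq\eta:=Ce^{-cM^s}\qquad\text{for every }k\,.
\end{equation}
In particular, $y_k$ and $\widetilde y_k$ have bounded variances. The difference in~\eqref{eq:compare cov} equals
\[
 \Cov[\xi(y_i)-\xi(\widetilde y_i),\chi(y_j)]+\Cov[\xi(\widetilde y_i),\chi(y_j)-\chi(\widetilde y_j)]\,,
\]
so the Cauchy--Schwarz inequality proves~\eqref{eq:compare cov}.

\step{Step 3: the law of one gap}
Let $f$ and $\widetilde f$ be the log-concave densities of $y_i$ and $\widetilde y_i$. It suffices to show that $|\int\phi\,(f-\widetilde f)|\leq C\sqrt\eta$ for every measurable $\phi:\dR\to[0,1]$, and to take $\phi=\xi'^2/\|\xi'\|_\infty^2$. We use a standard smoothing argument, as in~\cite{MM14}. Since $V(1)\geq c$, we may assume that $\eta\leq V(1)^{1/2}/2$. Both variances are then bounded below, so both densities are bounded by $C$, by~\ref{f:1d}. As they are unimodal, a translation by $u$ changes each of them by at most $C|u|$ in $L^1$. The function $\phi_h=h^{-1}\int_0^h\phi(\cdot+u)\,\dd u$ is $h^{-1}$-Lipschitz, so~\eqref{eq:coupling} gives
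\[
 \Bigl|\int\phi\,(f-\widetilde f)\Bigr|\leq\Bigl|\int\phi_h\,(f-\widetilde f)\Bigr|+Ch\leq\frac\eta h+Ch\,.
\]
We conclude by choosing $h=\sqrt\eta$.
\end{proof}

\subsection{Representation of covariances}\label{sub:HS}
Let $\mc L=-\Delta+\nabla\tH\cdot\nabla$ be the nonnegative self-adjoint operator on $L^2(\tmu)$ associated with the form $\dE_{\tmu}|\nabla f|^2$. It acts on vector fields componentwise. For a $\mc C^2$ energy on a Euclidean space whose Hessian lies between two positive constants, the Helffer--Sj\"ostrand formula~\cite{HS94,NS97} states that
\begin{equation}\label{eq:HS}
 \Cov_{\tmu}[F,G]=\dE_{\tmu}\bigl[\nabla F\cdot(\mc L+\nabla^2\tH)^{-1}\nabla G\bigr]\qquad\text{for }F,G\in H^1(\tmu)\,.
\end{equation}
It is obtained by differentiating the equation $\mc L\phi=G-\dE_{\tmu}G$.

We regard operators on $L^2(\tmu;\dR^N)$ as $N\times N$ matrices whose entries are operators on $L^2(\tmu)$, and $\|\cdot\|$ denotes the operator norm on either space. With the inverses taken on tangent fields, let
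\[
 T=(\mc L+\nabla^2\tH)^{-1}\Pi\,,\qquad K=(\mc L+R)^{-1}\Pi\,.
\]
Since $\nabla(\xi(y_i))=\xi'(y_i)\Pi e_i$, the formula~\eqref{eq:HS} gives
\begin{equation}\label{eq:cov T}
 |\Cov_{\tmu}[\xi(y_i),\chi(y_j)]|\leq\|T_{ij}\|\,\dE_{\tmu}[\xi'(y_i)^2]^{1/2}\,\dE_{\tmu}[\chi'(y_j)^2]^{1/2}\,.
\end{equation}

Let $b_J=\tPhi_{|J|}''(y(J))-a_{|J|}$, and let $E$ be the symmetric matrix on $\dR^N$ given by
\begin{equation}\label{eq:E}
 u\cdot Eu=\sum_{J\in\mc J}b_Ju(J)^2\,,\qquad\text{that is,}\qquad(Eu)_m=\sum_{J\ni m}b_Ju(J)\,.
\end{equation}
Then $\nabla^2\tH=R+\Pi E$ on $\one^\perp$. The sum of $u(J)^2$ over the intervals $J\in\mc J$ of length $r$ is at most $r^2|u|^2$. Hence~\eqref{eq:coeff} gives $\|E\|\leq CM^5$, while~\eqref{eq:convex} gives $\|T\|\leq CM^3$. The resolvent identity reads $K-T=KET=TEK$. It implies
\begin{equation}\label{eq:resolvent}
 (1+KE)T=K\,,\qquad(1-TE)(1+KE)=1\,,\qquad\|1-TE\|\leq CM^8\,.
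\end{equation}

\section{Decay of correlations}\label{sec:decay}

\subsection{Factorization around the equally spaced configuration}
We first show that the two known operators in the equation $(1+KE)T=K$ have the required decay.

\begin{lemma}\label{lem:KE}
For all labels $i,l$,
\[
 \|K_{il}\|\leq C(1+d_N(i,l))^{-p}\,,\qquad\|(KE)_{il}\|\leq CM^5(1+d_N(i,l))^{-p}\,.
\]
\end{lemma}

\begin{proof}
The matrix $R$ is deterministic, so it commutes with $\mc L$. By the spectral theorem, we may substitute $\mc L$ for $\lambda$ in Lemma~\ref{lem:kernel}. This gives operators $\sk(h)$ on $L^2(\tmu)$ such that
\[
 (Ku)_i=\sum_{m\in\dZ}\sk(i-m)u_m\,,\qquad\|\sk(h)\|\leq C(1+|h|)^{-p}\,,\qquad\sum_{h\in\dZ}\sk(h)=0\,.
\]
As $p>1$, the sum of $(1+|i-l'|)^{-p}$ over $l'\in l+N\dZ$ is at most $C(1+d_N(i,l))^{-p}$. This proves the first bound.

Let $\sk_{i,J}=\sum_{m\in J}\sk(i-m)$. By~\eqref{eq:E}, and since the series converge absolutely by~\eqref{eq:coeff},
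\begin{equation}\label{eq:KE}
 (KEu)_i=\sum_{l\in\dZ}\Bigl(\sum_{J\ni l}\sk_{i,J}\,b_J\Bigr)u_l\,,
\end{equation}
where $b_J$ acts by multiplication. We claim that, for all $i,l\in\dZ$ and $r\geq1$,
\begin{equation}\label{eq:cancel}
 \sum_{J\ni l,\ |J|=r}\|\sk_{i,J}\|\leq Cr^2(1+|i-l|)^{-p}\,.
\end{equation}
Suppose first that $|i-l|\geq2r$. The left-hand side then involves $r^2$ terms $\sk(i-m)$, each with $|i-m|\geq|i-l|/2$, and the claim follows. Suppose now that $|i-l|<2r$. Since $\sk$ has zero sum, its partial sums satisfy
\[
 G(h):=\sum_{h'\leq h}\sk(h')=-\sum_{h'>h}\sk(h')\,,\qquad\|G(h)\|\leq C(1+|h|)^{1-p}\,.
\]
If $J$ has left endpoint $n$, then $\sk_{i,J}=G(i-n)-G(i-n-r)$, and $n$ takes $r$ consecutive values. The left-hand side of~\eqref{eq:cancel} is therefore at most $Cr^{2-p}$. This proves the claim, because $1+|i-l|\leq2r$.

By~\eqref{eq:cancel} and~\eqref{eq:coeff}, the coefficient of $u_l$ in~\eqref{eq:KE} has norm at most $CM^5(1+|i-l|)^{-p}\sum_rr^{-1-s/4}$. Summing over $l+N\dZ$ as above proves the second bound.
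\end{proof}

\subsection{The deformation of Combes and Thomas}\label{sub:CT}
Fix two labels $i,j$ and a scale $\ell\geq1$. We use the weight
\[
 w_k=\Bigl(\frac{\gamma_k}{\alpha_k}\Bigr)^{p/2}\,,\qquad\text{where}\quad\alpha_k=\ell+d_N(k,i)\,,\quad\gamma_k=\ell+d_N(k,j)\,.
\]
Each pole carries only half of the exponent, and yet $w_i/w_j=(1+d_N(i,j)/\ell)^p$. For a matrix of operators $B$, let $B^w$ be the conjugated matrix, with entries $(w_k/w_l)B_{kl}$.

\begin{lemma}[Commutator estimate]\label{lem:CT}
If $\|B_{kl}\|\leq\Lambda(1+d_N(k,l))^{-p}$ for all $k,l$, then $\|B^w-B\|\leq C\Lambda\ell^{1-p}$.
\end{lemma}

\begin{proof}
Write $h=d_N(k,l)$. It suffices to bound by $C\ell^{1-p}$ the norm of the scalar matrix with entries $D_{kl}=(1+h)^{-p}|w_k/w_l-1|$. By the triangle inequality,
\[
 \frac{w_k}{w_l}\leq\Bigl(1+\frac h{\gamma_l}\Bigr)^{p/2}\Bigl(1+\frac h{\alpha_k}\Bigr)^{p/2}\leq\Bigl(1+\frac h\ell\Bigr)^p\,.
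\]
If $h\leq\ell$, this bound and the one with $k$ and $l$ exchanged give $D_{kl}\leq C(h/\ell)(1+h)^{-p}$. If $h>\ell$, we use $(1+x)^{p/2}\leq1+x^{p/2}$ and expand the product. Altogether,
\[
 D_{kl}\leq C\,\frac{\min(1,h/\ell)}{(1+h)^p}
 +\one_{h>\ell}\Bigl((h\gamma_l)^{-p/2}+(h\alpha_k)^{-p/2}+(\alpha_k\gamma_l)^{-p/2}\Bigr)\,.
\]
Since $1<p<2$, the first matrix has row and column sums at most $C\ell^{1-p}$, and the Schur test applies. Next, the sums $\sum_{h>\ell}h^{-p}$, $\sum_k\alpha_k^{-p}$ and $\sum_l\gamma_l^{-p}$ are all at most $C\ell^{1-p}$. Hence each of the other three matrices has Hilbert--Schmidt norm at most $C\ell^{1-p}$.
\end{proof}

\begin{proposition}\label{prop:T}
For all labels $i,j$, we have $\|T_{ij}\|\leq CM^\kappa(1+d_N(i,j))^{-p}$.
\end{proposition}

\begin{proof}
Conjugating the first identity of~\eqref{eq:resolvent} gives $(1+(KE)^w)T^w=K^w$. The second identity then gives
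\[
 T^w=(1-TE)\Bigl(K^w-\bigl((KE)^w-KE\bigr)T^w\Bigr)\,.
\]
By Lemmas~\ref{lem:KE} and~\ref{lem:CT}, we have $\|K^w\|\leq C$ and $\|(KE)^w-KE\|\leq CM^5\ell^{1-p}$. Hence, for some $C_1\geq1$,
\[
 \|T^w\|\leq CM^8+C_1M^{13}\ell^{1-p}\|T^w\|\,.
\]
The norm $\|T^w\|$ is finite, because there are finitely many labels. We choose $\ell=(2C_1M^{13})^{1/(1-s)}$ and absorb the last term, so that $\|T^w\|\leq CM^8$. Therefore
\[
 \|T_{ij}\|\leq\frac{w_j}{w_i}\|T^w\|\leq CM^8\ell^p(1+d_N(i,j))^{-p}\,.
\]
The total power of $M$ is $8+13(2-s)/(1-s)\leq\kappa$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:log}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of Theorem~\ref{thm:log}]
Let $d=d_N(i,j)$. We combine~\eqref{eq:cov T} with Propositions~\ref{prop:T} and~\ref{prop:compare}. For every $M\geq2$, this gives
\begin{multline}\label{eq:master}
 |\Cov_\mu[\xi(y_i),\chi(y_j)]|\leq\frac{CM^\kappa}{(1+d)^{2-s}}
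 \bigl(\|\xi'\|_2+e^{-cM^s}\|\xi'\|_\infty\bigr)\bigl(\|\chi'\|_2+e^{-cM^s}\|\chi'\|_\infty\bigr)\\
 +Ce^{-cM^s}\|\xi'\|_\infty\|\chi'\|_\infty\,.
\end{multline}
Take $M=2(1+d)^{\ve/\kappa}$ and $\delta=s\ve/\kappa$, so that $M^s\geq d^\delta$. Since $e^{-cd^\delta}\leq C(\beta,s,\ve)(1+d)^{s-2}(e^{-cd^\delta/4})^2$, we obtain~\eqref{eq:upper} with $c/4$ in place of $c$. For Theorem~\ref{thm:log}, we take instead $M=2+(2c^{-1}\log(2+d))^{1/s}$, so that $e^{-cM^s}\leq(2+d)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $n=n_N$ and $m=\lfloor n/4\rfloor$. By shift invariance and Proposition~\ref{prop:variance},
\[
 2\sum_{i=1}^m\,\sum_{j=n-m+1}^n\Cov_\mu[y_i,y_j]=V(n)+V(n-2m)-2V(n-m)=-(\sigma^2\tau+o(1))\,n^s\,,
\]
where $\tau=2(3/4)^s-1-2^{-s}$ is positive by the strict concavity of $t\mapsto t^s$. The sum has $m^2\leq n^2/16$ terms. For large $N$, one of them is therefore at most $-4\sigma^2\tau n^{s-2}$, and its labels satisfy $n/2\leq d_N(i,j)\leq n$. As $4n^{s-2}\geq d_N(i,j)^{s-2}$, this proves~\eqref{eq:lower} with $c_0=\sigma^2\tau$.
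\end{proof}

\begin{thebibliography}{BEY14}

\bibitem[BE85]{BE85} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, 177--206. Springer, 1985.

\bibitem[BEY14]{BEY14} P.~Bourgade, L.~Erd\H os and H.-T.~Yau. Universality of general $\beta$-ensembles. \emph{Duke Math. J.} 163:1127--1190, 2014.

\bibitem[BL76]{BL76} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22:366--389, 1976.

\bibitem[Bou21]{Bou21} J.~Boursier. Optimal local laws and central limit theorem for the circular Riesz gas. arXiv:2112.05881.

\bibitem[Bou22]{Bou22} J.~Boursier. Decay of correlations and thermodynamic limit for the circular Riesz gas. arXiv:2209.00396, revised version.

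\bibitem[Cov26]{Har26} \emph{Covariance matrices in long-range harmonic lattices: an inverse-closedness approach}. Preprint, arXiv:2612.06813, 2026.

\bibitem[CT73]{CT73} J.-M.~Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34:251--270, 1973.

\bibitem[GK14]{GK14} K.~Gr\"ochenig and A.~Klotz. Norm-controlled inversion in smooth Banach algebras, II. \emph{Math. Nachr.} 287:917--937, 2014.

\bibitem[Hel98]{Hel98} B.~Helffer. Remarks on decay of correlations and Witten Laplacians, Brascamp--Lieb inequalities and semiclassical limit. \emph{J. Funct. Anal.} 155:571--586, 1998.

\bibitem[HS94]{HS94} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74:349--409, 1994.

\bibitem[Jaf90]{Jaf90} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7:461--476, 1990.

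\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30:307--358, 2007.

\bibitem[Men14]{Men14} G.~Menz. A Brascamp--Lieb type covariance estimate. \emph{Electron. J. Probab.} 19, 2014. arXiv:1402.5160.

\bibitem[MM14]{MM14} E.~Meckes and M.~Meckes. On the equivalence of modes of convergence for log-concave measures. In \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 2116. Springer, 2014.

\bibitem[NS97]{NS97} A.~Naddaf and T.~Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} 183:55--84, 1997.

\bibitem[OV00]{OV00} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173:361--400, 2000.

\bibitem[Pei26]{Pei26} Y.~R.~Pei. Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases. arXiv:2609.28503, 2026.

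\bibitem[Pr\'e73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.

\bibitem[SS19]{SS19} C.~E.~Shin and Q.~Sun. Polynomial control on stability, inversion and powers of matrices on simple graphs. \emph{J. Funct. Anal.} 276:148--182, 2019.

\end{thebibliography}
\end{document}
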